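\documentclass[oneside,leqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\ga{\mathfrak{a}}\def\gg{\mathfrak{g}}\def\gi{\mathfrak{i}}
\def\gl{\mathfrak{l}}\def\gm{\mathfrak{m}}\def\gn{\mathfrak{n}}
\def\gs{\mathfrak{s}}\def\gt{\mathfrak{t}}\def\gu{\mathfrak{u}}
\def\gv{\mathfrak{v}}\def\gw{\mathfrak{w}}\def\gy{\mathfrak{y}}
\def\gz{\mathfrak{z}}
\def\C{\mathbb{C}}\def\F{\mathbb{F}}\def\HH{\mathbb{H}}\def\R{\mathbb{R}}
\def\cO{\mathcal{O}}\def\eps{\varepsilon}
\def\Ad{{\rm Ad}}\def\ad{{\rm ad}\,}\def\Pf{{\rm Pf}}
\def\Re{{\rm Re}\,}\def\tr{{\rm trace}\,}\def\Span{{\rm Span}\,}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Plancherel Formulae for Pattern Subgroups\\ of Real Reductive Lie Groups}
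\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wolf found explicit orthogonality relations, character formulae and Plancherel
formulae for the nilradicals of parabolic subgroups. We obtain such formulae
for the unipotent group attached to an arbitrary closed set of positive
restricted roots in any real classical group. The Plancherel measure lives on
the dual of an explicit abelian subalgebra, and the square of its density is an
explicit product of minors. These groups need not be stepwise square
integrable. The proof also gives generators for the field of coadjoint
invariants, and an index formula for nilpotent Lie poset algebras of types $B$
and $D$. We then extend Wolf's general theorem to a class of normal subgroups,
which settles every ideal of positive restricted roots in every real reductive
group.
\end{abstract}

\section{Introduction}

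Kirillov \cite{K} and Puk\'anszky \cite{Pu} expressed the Plancherel measure of
a connected simply connected nilpotent Lie group in terms of coadjoint orbits.
To use their answer for a given family of groups one still has to find the
generic orbits, a cross section to them, and a certain Pfaffian. Moore and Wolf
\cite{MW} did this for groups with square integrable representations. Wolf went
on to the \emph{stepwise square integrable} groups \cite[Theorem 5.3]{W1}. He
showed that these include the group $N$ of an Iwasawa decomposition $G=KAN$
\cite[Theorem 6.16]{W1} and, later, the nilradical of any parabolic subgroup
\cite{W2}. Belti\c t\u a and Belti\c t\u a \cite{BB} related Wolf's
construction to jump indices, and we adopt that point of view.
\medskip

Here we treat a much larger class. Let $R$ be a set of positive restricted
roots of a real reductive group $G$. Suppose that $R$ is \emph{closed}: a root
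that is a sum of two elements of $R$ lies in $R$. Then
\[
\gu={\sum}_{\alpha\in R}\,\gg_\alpha
\]
is the Lie algebra of a \emph{pattern subgroup} $U\subset N$. We give an
explicit decomposition $\gu=\gs+\gv$, with $\gs$ an abelian subalgebra, and an
explicit polynomial $P$, such that $|P(\lambda)|$ is both the formal degree and
the Plancherel density on $\gs^*$. We do this
\begin{itemize}
\item for \emph{every} closed set $R$ when $G$ is classical
(Theorem \ref{main-classical}), and
\item for \emph{every} real reductive $G$ when $\gu$ is an ideal of $\gn$
(Theorem \ref{main-ideal}).
\end{itemize}
Parabolic nilradicals belong to the second class. The first class contains
groups that have no stepwise square integrable decomposition at all, so it is
out of reach of the general theorems of \cite{W1} and \cite{W2}. We do not
treat closed sets other than ideals in the exceptional groups.
\medskip

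Part of the problem is to find $\dim\gs$, the index of $\gu$. For parabolic
nilradicals that goes back to Joseph \cite{J}; see Panyushev \cite{Pa} for the
stabilizers. For patterns of type $A$ the index was found by Coll, Mayers and
Russoniello \cite{CMR1}, and for type $C$ very recently by Coll \cite{C}. Those
two papers do not consider Plancherel measure. In types $B$ and $D$ the index
formulae that we know for poset algebras concern restricted classes
\cite{CMR2}. These orthogonal types are the difficult ones, because alternating
matrices of odd size are singular. Corollary \ref{index} gives the index for
all closed sets of positive roots, with a correction term that is absent in
types $A$ and $C$.
\medskip

Sections \ref{decomp}, \ref{pfaff} and \ref{planch} deal with the classical
groups: first the decomposition, then the Pfaffian and the invariants, and then
the harmonic analysis. Section \ref{general} extends \cite[Theorem 5.3]{W1} to
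normal subgroups, and Section \ref{iwasawa} applies that to ideals of $\gn$.
Section \ref{examples} contains examples. One of them shows that the generic
orbit need not be the affine space $\lambda+\gv^*$, as is stated in \cite{W1}.
It is the graph of a polynomial map over $\gv^*$, and we write the character
formula accordingly.
\medskip

Throughout, \emph{generic} means belonging to a suitable nonempty Zariski open
set. For $\ell\in\gu^*$ we write $b_\ell(X,Y)=\langle\ell,[X,Y]\rangle$, and
$\gu^\ell$ is the radical of $b_\ell$.

\section{Decomposition of Classical Pattern Subgroups}\label{decomp}

Let $\F$ be $\R$, $\C$ or $\HH$ with its usual conjugation, or $\C$ with the
trivial involution. Write $X^*$ for the corresponding conjugate transpose. Let
$\epsilon=\pm1$ and let $G=\{g\mid g^*Jg=J\}$, where $J$ is invertible and
$J^*=-\epsilon J$. This gives the groups
\[
O(p,q),\quad O(n;\C),\quad Sp(n;\R),\quad Sp(n;\C),\quad U(p,q),\quad
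Sp(p,q),\quad SO^*(2n).
\]
The first two, where the involution is trivial and $\epsilon=-1$, form the
\emph{orthogonal case}. The groups $GL(n;\F)$ are Levi factors of groups on
this list, so their pattern subgroups are included in what follows.
\medskip

Choose a Witt basis $\{e_p\}_{p\in\Omega}$ of the right $\F$--vector space on
which $G$ acts. Thus $\Omega$ has an involution $p\mapsto p'$ whose fixed
points index the anisotropic part, $J_{pq}=0$ for $q\ne p'$, and $|J_{pp'}|=1$.
In the orthogonal case we may take all $J_{pp'}=1$. The map $X\mapsto XJ$
identifies $\gg$ with $\{X\mid X^*=\epsilon X\}$, and then
\[
[X,Y]=XJY-YJX,\qquad \Ad(g)X=gXg^* .
\]
The real diagonal matrices in $G$ give a maximal split torus. Let
$\eps_p=-\eps_{p'}$ be its weight on $e_p$. The space $\gg_{ab}=\gg_{ba}$ of
those $X$ supported at $(a,b)$ and $(b,a)$ has weight $\eps_a+\eps_b$. It is a
copy of $\F$ if $a\neq b$, while $\gg_{aa}=0$ exactly in the orthogonal case.
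\medskip

Fix a closed set $R$ of positive restricted roots. We call the elements of
$\Omega$ \emph{vertices}. Two vertices, possibly equal, are \emph{neighbors},
written $a\sim b$, if $\eps_a+\eps_b$ is a nonempty sum of elements of $R$. A
root $\beta$ that is such a sum lies in $R$. Indeed, if there are at least two
summands, one of them, $\alpha$, has $\langle\beta,\alpha\rangle>0$; then
$\beta-\alpha$ is a root and induction applies. Hence
$\gu=\sum_{a\sim b}\gg_{ab}$.

Define $a\prec b$ to mean $a\sim b'$. This is a strict partial order. Put
\[
D(p)=\{a\mid a\prec p\},\qquad d(p)=|D(p)|,\qquad k_p=\min\{d(p),d(p')\}.
\]
The set of neighbors of $p$ is $D(p')$. Adding weights, we see that every
element of $D(p)$ is a neighbor of every element of $D(p')$, and that
\begin{equation}\label{down}
a\sim b,\ a_1\preceq a,\ b_1\preceq b\ \Longrightarrow\ a_1\sim b_1;
\qquad\text{so } a\sim b\ \Longrightarrow\ D(a)\cup\{a\}\subset D(b').
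\end{equation}

We now order the vertices. From each pair $\{p,p'\}$ with $p\ne p'$ choose a
vertex $p$ with $d(p)\leqq d(p')$. Call $p$ \emph{early} and $p'$ \emph{late}.
(This division is used in \cite{C} for type $C$.) List the early vertices one
at a time by the following rule.
\begin{equation}\label{rule}
\parbox{0.85\textwidth}{The candidates are the unlisted early vertices with
least $d$. If some candidate $p$ has a neighbor outside $D(p)$ that is already
listed, take such a $p$. Otherwise take any candidate.}
\end{equation}
Then list the fixed vertices, and finally the late vertices in the order
opposite to that of their partners. Write $<$ for the resulting total order.
The words ``first'', ``last'' and ``precede'' always refer to it. Clearly
\begin{equation}\label{small}
d(a)<d(a')\ \text{ and }\ d(a)<d(b)\ \Longrightarrow\
a\text{ is early and }a<b.
\end{equation}
The order $<$ refines $\prec$. For suppose $a\prec b$, so that also
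$b'\prec a'$. If $b$ is not late, then $d(a)<d(b)\leqq d(b')<d(a')$ and
(\ref{small}) applies. If both are late, apply this to $b'\prec a'$. If only
$b$ is late there is nothing to prove.

\begin{lemma}\label{first}
Let $F_p$ consist of the first $k_p$ neighbors of $p$. Then all elements of
$F_p$ precede $p$. If $p$ is not early, $F_p$ is the set of all neighbors of
$p$.
\end{lemma}

\begin{proof}
Let $b\in F_p$. By (\ref{down}), $D(b)$ consists of neighbors of $p$ that
precede $b$, and $d(b)<k_p\leqq d(p)<d(b')$. So $b<p$ by (\ref{small}). If $p$
is not early then $k_p=d(p')$.
\end{proof}

\begin{definition}\label{defB}
In the orthogonal case, a vertex $p$ is \emph{singular} if it is not late,
$d(p)$ is odd, and $F_p=D(p)$. In the other cases no vertex is singular. Let
$p$ be singular, $I=D(p)$, and $i$ the last element of $I$.
\begin{itemize}
\item If some neighbor of $p$ outside $I$ precedes $p$, let $h(p)$ be the first
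one. Put $B_p=(I\setminus\{i\})\cup\{h(p)\}$ and $B_{p'}=I$.
\item Otherwise call $p$ \emph{critical}, and put
$B_p=B_{p'}=I\setminus\{i\}$.
\end{itemize}
If neither $p$ nor $p'$ is singular, put $B_p=F_p$.
\hfill$\diamondsuit$
\end{definition}

Thus, in the orthogonal case, a vertex $p$ that is not late is critical just
when $d(p)$ is odd and the neighbors of $p$ that precede it are exactly the
elements of $D(p)$. In all cases $|B_p|=|B_{p'}|$, and $B_p$ consists of
neighbors of $p$ that precede $p$. Our decomposition is
\begin{equation}\label{sv}
\gu=\gs+\gv,\qquad
\gv=\sum_{b\in\Omega}\ \sum_{a\in B_b}\gg_{ab},\qquad
\gs=\sum_{a\sim b,\ a\leqq b,\ a\notin B_b}\gg_{ab}.
\end{equation}
The purpose of the rule (\ref{rule}) is the next lemma.

\begin{lemma}\label{cluster}
Let $p$ be critical and $I=D(p)$. There is a set $C$ of vertices, containing
$p$, such that every $x\in C$ satisfies
\[
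x\geqq p,\qquad x'\geqq p,\qquad I\subset D(x)\subset I\cup C,\qquad
I\subset D(x')\subset I\cup C .
\]
\end{lemma}

\begin{proof}
Let $T$ be the connected component of $p$ in the graph that $\sim$ induces on
$\{q\mid D(q)=I\}$. We claim that no element of $T$ has a neighbor $x<p$
outside $I$. This holds for $p$. If $T\ne\{p\}$, then each $q\in T$ has a
neighbor in $T$, so $d(q')>d(q)$ by (\ref{down}) and $q$ is early. Suppose the
claim holds for $q\in T$, and let $q_1\in T$ be a neighbor of $q$. As
$q_1\notin I$ we have $q_1\geqq p$. So $q_1$ was a candidate when $p$ was
listed. Since $p$ was chosen, (\ref{rule}) gives the claim for $q_1$. The claim
follows by connectedness.

Let $C$ consist of $p$ and all neighbors of elements of $T$ that lie outside
$I$. Then $T\subset C$, all elements of $C$ are $\geqq p$, and
$D(t')\subset I\cup C$ for $t\in T$. The assertions for $x=p$ are now clear.
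Let $x\notin I$ and $x\sim t$ with $t\in T$. By (\ref{down}),
$D(x)\subset D(t')\subset I\cup C$ and $I\cup\{t\}\subset D(x')$. In particular
$x'>t\geqq p$.

Choose $x_1\preceq x$ minimal subject to $x_1\notin I$. Then $D(x_1)\subset I$.
Also $x_1\sim t$, so $x_1\geqq p$ and $d(x_1')>|I|$. By (\ref{small}) we cannot
have $d(x_1)<|I|$. Hence $D(x_1)=I$ and $x_1\in T$. It follows that
$I\subset D(x)$ and $D(x')\subset D(x_1')\subset I\cup C$.
\end{proof}

Write $X_p$ for column $p$ of a matrix $X$.

\begin{lemma}\label{abelian}
The subspace $\gs$ is an abelian subalgebra.
\end{lemma}

\begin{proof}
Let $X\in\gs$ and let $p$ be a vertex that is not late. If $p$ is not critical
then $X_{p'}=0$, by Lemma \ref{first}. Let $p$ be critical, with $I$, $i$ and
$C$ as above. Then $X_{p'}\in e_i\F$. We show that $X_p\in e_i\F$ as well. As
$X_{pp}=0$, it suffices to show that $p\in B_x$ for each neighbor
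$x\in C\setminus\{p\}$ of $p$.

By Lemma \ref{cluster} the first $|I|+1$ neighbors of $x$ are the elements of
$I$, followed by $p$. If $d(x)=|I|$, then $x$ is singular and $h(x)=p$. If
$d(x)>|I|$, then $p$ occupies the even position $|I|+1$ in $F_x$, whereas an
element of $F_x\setminus B_x$ occupies an odd position. In both cases
$p\in B_x$.

So for $X,Y\in\gs$ the matrix $XJY=\epsilon\sum_pX_pJ_{pp'}Y_{p'}^*$ vanishes
outside the orthogonal case, and is diagonal in the orthogonal case. In the
latter case $[X,Y]$ is diagonal and antisymmetric, hence zero.
\end{proof}

\section{Pfaffians and Invariants for Classical Pattern Subgroups}\label{pfaff}

A matrix $\ell\in\gg$ defines the functional
$\langle\ell,X\rangle=\frac12\Re\tr(\ell^*X)$. Its restriction to $\gu$ is
given by the entries $\ell_{ab}$ with $a\sim b$. We also view $\ell$ as the
form $\ell(u,v)=u^*\ell v$, so that $\ell(v,u)=\epsilon\overline{\ell(u,v)}$.
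For $A,B\subset\Omega$ let $V_A=\sum_{a\in A}e_a\F$, and let $\ell_{A,B}$ be
the submatrix with rows $A$ and columns $B$. The symplectic case of the next
lemma is \cite[Lemma 2.1]{C}.

\begin{lemma}\label{minors}
Let $|A|=|B|$. Then $\ell_{A,B}$ is invertible for generic $\ell$, unless we
are in the orthogonal case and $A=B$ has odd cardinality.
\end{lemma}

\begin{proof}
One example suffices. Match $A\setminus B$ with $B\setminus A$, put $1$ in each
matched position $(a,b)$, and put an invertible $\epsilon$--hermitian matrix on
$A\cap B$. This is possible except in the orthogonal case with $|A\cap B|$ odd.
There, if $A\ne B$, choose $x\in A\cap B$, replace one matched position $(a,b)$
by the two positions $(a,x)$ and $(x,b)$, and put an invertible antisymmetric
matrix on $(A\cap B)\setminus\{x\}$. The mirror images of the positions holding
a $1$ lie outside $A\times B$, so the condition $\ell^*=\epsilon\ell$ causes no
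conflict.
\end{proof}

Let $P(\ell)$ be the Pfaffian of $b_\ell$ on $\gv$, relative to the real
coordinates of the entries $X_{ab}$ with $a\in B_b$. Write $\det_\R$ for the
determinant of a square matrix over $\F$ regarded as a real linear map. The
empty determinant is $1$.

\begin{proposition}\label{product}
The polynomial $P$ is not identically zero, and
\begin{equation}\label{density}
|P(\ell)|=\prod_{p\in\Omega}\bigl|{\det}_\R\,\ell_{B_{p'},B_p}\bigr|^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Definition \ref{defB} avoids the exception in Lemma \ref{minors}. So all the
$\ell_{B_{p'},B_p}$ are invertible for generic $\ell$, and it suffices to prove
(\ref{density}) for such $\ell$. From $(YJX)^*=-\epsilon XJY$ we get
\[
b_\ell(X,Y)=\Re\tr(\ell^*XJY)=\Re\tr(Y^*\ell XJ)
=\sum_{p\in\Omega}\Re\bigl(\ell(Y_{p'},X_p)J_{pp'}\bigr).
\]
For $X\in\gv$ define $\phi_p(X)\in V_{B_p}$ by requiring
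$\ell(w,\phi_p(X))=\ell(w,X_p)$ for all $w\in V_{B_{p'}}$. If $p$ is not early,
all its neighbors precede it, so $X_p\in V_{B_p}$ and $\phi_p(X)=X_p$. At least
one of $p,p'$ is not early. Hence for $X,Y\in\gv$ and every $p$,
\[
\ell(Y_{p'},X_p)=\ell(\phi_{p'}(Y),\phi_p(X)).
\]
Thus $b_\ell|_\gv$ is the pullback, by $\phi=(\phi_p)$, of a form on
$\bigoplus V_{B_p}$ whose Gram determinant has absolute value
$\prod_p|\det_\R\ell_{B_{p'},B_p}|$.

Our coordinates identify $\gv$ with $\bigoplus V_{B_p}$. If $a\in B_b$, an
element of $\gg_{ab}$ has only two nonzero columns. Column $b$ already lies in
$V_{B_b}$, and the other column has index $a<b$. So $\phi$ is block triangular
with identity diagonal blocks, and $\det\phi=1$.
\end{proof}

Order the pairs $(a,b)$ with $a\sim b$ and $a\leqq b$, first by $b$ and then by
$a$. An entry $\ell_{xy}$ with $x\sim y$ is \emph{prior} to $\ell_{ab}$ if the
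pair formed by $x$ and $y$ precedes $(a,b)$.

\begin{proposition}\label{invariants}
Let $a\leqq b$ and $0\ne\gg_{ab}\subset\gs$. Then $\gu^*$ has a $U$--invariant
rational function
\[
\xi_{ab}=\ell_{ab}+(\text{a rational function of prior entries}),
\]
with values in $\F$ if $a\neq b$, and in $\{z\mid z=\epsilon\bar z\}$ if $a=b$.
\end{proposition}

\begin{proof}
The coadjoint action of $g^{-1}$, for $g\in U$, replaces $\ell$ by
$\tilde\ell$, where $\tilde\ell(u,v)=\ell(gu,gv)$. A tilde will denote
evaluation at $\tilde\ell$. We have $ge_x\in e_x+V_{D(x)}$. So $g$ preserves
$V_A$ whenever $A$ is a \emph{lower set}, meaning that $D(x)\subset A$ for all
$x\in A$.

We need some notation for the orthogonal case, where $\ell$ is alternating. Let
$K$ be a lower set of even cardinality and $x\notin K$. For generic $\ell$
there is a unique $e_x^K\in e_x+V_K$ that is $\ell$--orthogonal to $V_K$. By
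uniqueness,
\begin{equation}\label{proj}
g\,\tilde e_x^K=e_x^K\quad\text{if } D(x)\subset K.
\end{equation}
Given a lower set $I$ of odd cardinality, with last element $i$, put
\[
I^-=I\setminus\{i\},\qquad \kappa=e_i^{I^-},\qquad c_x=\ell(\kappa,e_x).
\]
Then $c_x=0$ for $x\in I$. For $x\notin I$, $c_x$ is $\ell_{ix}$ plus a
function of $\ell_{I,I}$ and $\ell_{I^-,\{x\}}$, so it is not identically zero.
By (\ref{proj}), $\tilde c_x=\ell(\kappa,ge_x)$. In particular $c_x$ is
invariant if $D(x)\subset I$. In each use below, $I=D(p)\subset D(p')$ for some
$p$, so the elements of $I$ are neighbors of one another.
\medskip

\emph{Case 1: $b$ is not late and $a\in F_b$.} As $a\notin B_b$, the vertex $b$
is singular and $a$ is the last element of $I=D(b)$. Take $\xi_{ab}=c_b$.
\medskip

\emph{Case 2: $b$ is late.} Then $p=b'$ is early and critical, and $a$ is the
last element of $I=D(p)$. Take $C$ from Lemma \ref{cluster}, let
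$E=C\cup\{x'\mid x\in C\}$, and put
\[
Q=\tfrac12{\sum}_{x\in E}\,c_xc_{x'}.
\]
Along $g=\exp(tXJ)$, with $X\in\gu$, the derivative of $\tilde c_{x'}$ at $t=0$
is $\sum_yc_yX_{yx}$. For $x\in E$ the neighbors of $x$ lie in $I\cup C$, and
$c_y=0$ on $I$. So the derivative of $\tilde Q$ is
$\sum_{x,y\in E}c_yX_{yx}c_x$, which vanishes because $X$ is antisymmetric.
Thus $Q$ is invariant, and so is $c_p$.

By Lemma \ref{cluster}, every $x\in E$ is a neighbor of all of $I$ and
satisfies $x'\geqq p$, hence $x\leqq p'=b$. Therefore
$\xi_{ab}=Q/c_p=c_b+\cdots$ has the required form.
\medskip

In the remaining cases $b$ is not late and $a\notin F_b$. Then $b$ is early, by
Lemma \ref{first}. So $a$ is early and $d(a)\leqq d(b)$. Put $I=D(b)$. The
neighbors of $b$ that precede $a$ form a lower set containing both $D(a)$ and
$F_b$. Choose in it a lower set $A\supset D(a)$ with $|A|=|I|$.
\medskip

\emph{Case 3: $\ell_{A,I}$ is generically invertible.} Let $w\in e_b+V_I$ be
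the vector with $\ell(V_A,w)=0$, and take the Schur complement
\[
\xi_{ab}=\ell(e_a,w)=\ell_{ab}-\ell_{\{a\},I}\,\ell_{A,I}^{-1}\,\ell_{A,\{b\}}.
\]
It is invariant because $g\tilde w=w$ and $ge_a\in e_a+V_A$. It uses only the
$\ell_{xy}$ with $x\in A\cup\{a\}$ and $y\in I\cup\{b\}$. Here $x\sim y$ by
(\ref{down}), and all of these entries other than $\ell_{ab}$ are prior. If
$a=b$ then $A=I$, and $\xi_{ab}=\epsilon\overline{\xi_{ab}}$.
\medskip

\emph{Case 4: the orthogonal case, with $A=I$ of odd cardinality.} By Lemma
\ref{minors} this is all that is left. Now $a<b$, and every element of $I$
precedes $a$. Consider
\[
W=\{x\notin I\mid x\leqq b,\ D(x)\subset I\subset D(x')\}.
\]
It consists of early vertices and contains $a$ and $b$. The entries $\ell_{yx}$
with $y\in I$ and $x\in I\cup W$ are prior to $\ell_{ab}$, and $c_x$ is
invariant for $x\in W$. Call $x\in W$ \emph{full} if $D(x)=I$.

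We first construct a walk in $W$. If $x$ is full and not critical, then some
neighbor of $x$ outside $I$ precedes $x$. Let $h(x)$ be the first one. By
(\ref{down}), $D(h(x))\subset I\subset D(h(x)')$, so $h(x)\in W$. This applies
to $b$, and $h(b)\leqq a$. If $h(b)=a$, the neighbors of $b$ preceding $a$
would be exactly the elements of $I$; then $b$ would be singular and
$a\in B_b$, contrary to hypothesis. So $h(b)<a$. Apply $h$ repeatedly to $a$
and to $b$, as long as the current vertex is full and not critical. Joining the
two sequences gives a walk
\[
x_0\sim\dots\sim a\sim b\sim\dots\sim x_n
\]
in $W$. Each step other than the displayed step $a\sim b$ corresponds to a
prior entry.

Suppose that $x_0$ is full, hence critical. The walk avoids $I$, so it stays in
the set $C$ that Lemma \ref{cluster} attaches to $x_0$. Then $x_n\geqq x_0$,
and $x_n$ is full, hence critical. By symmetry $x_n=x_0$. The same holds if
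$x_n$ is full. So either the walk is closed or neither end is full.

For $x\in W$, the vector $g\tilde e_x^{I^-}-e_x^{I^-}$ lies in $V_I$, is
orthogonal to $V_{I^-}$, and has $e_i$--coordinate $g_{ix}$. So it equals
$g_{ix}\kappa$. Hence, for $x,y\in W$,
\[
\tau_{xy}=\frac{\ell(e_x^{I^-},e_y^{I^-})}{c_xc_y}\qquad\text{satisfies}\qquad
\tilde\tau_{xy}=\tau_{xy}+\frac{g_{ix}}{c_x}-\frac{g_{iy}}{c_y}.
\]
If $x\in W$ is not full, delete from $I$ the last element of $I\setminus D(x)$.
This leaves a lower set $K\supset D(x)$ of even cardinality. Let $\tau_x$ be
the $e_i$--coordinate of $e_x^K$, divided by $c_x$. Since $g$ does not change
the $e_i$--coordinate of a vector in $V_I$, (\ref{proj}) gives
$\tilde\tau_x=\tau_x-g_{ix}/c_x$. Put $\tau_x=0$ if $x$ is full. Then
\[
\xi_{ab}=c_ac_b\Bigl(\tau_{x_0}-\tau_{x_n}+\sum_{k=1}^n\tau_{x_{k-1}x_k}\Bigr)
\]
is invariant, for either kind of walk, because the increments telescope. The
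step $a\sim b$ contributes $\ell(e_a^{I^-},e_b^{I^-})$, which is $\ell_{ab}$
plus a function of prior entries. The other terms involve only prior entries.
\end{proof}

\section{Plancherel Formula for Classical Pattern Subgroups}\label{planch}

We first recall what we need from orbit theory. For the moment let $U$ be any
connected simply connected nilpotent Lie group. Let $Z_1,\dots,Z_n$ be a
Jordan--H\"older basis of $\gu$, so that $\gu_j=\Span\{Z_1,\dots,Z_j\}$
satisfies $[\gu,\gu_j]\subset\gu_{j-1}$. The \emph{jump set} of $\ell\in\gu^*$
is
\[
e(\ell)=\{j\mid Z_j\notin\gu_{j-1}+\gu^\ell\}.
\]
It indexes the rows of the matrix $(b_\ell(Z_j,Z_k))$ that are independent of
the rows before them. It takes a constant value $e$ for generic $\ell$.

\begin{definition}
A decomposition $\gu=\gs+\gv$ is \emph{adapted} if, for some Jordan--H\"older
basis, $\gv=\Span\{Z_j\mid j\in e\}$ and $\gs=\Span\{Z_j\mid j\notin e\}$.
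\hfill$\diamondsuit$
\end{definition}

Given such a decomposition, identify $\gs^*$ with $\gv^\perp$ and $\gv^*$ with
$\gs^\perp$. Fix Lebesgue measures on $\gs$ and $\gv$. Give $U$ the image of
their product under $\exp$, and give $\gs^*$ and $\gv^*$ the dual measures. Put
\[
P(\ell)=\Pf(b_\ell|_\gv),\qquad \gt^*=\{\lambda\in\gs^*\mid P(\lambda)\ne0\}.
\]
Let $\pi_\lambda$ be the irreducible unitary representation induced from the
character $e^{2\pi\sqrt{-1}\lambda}$ of a polarization, and let
$\cO(\lambda)=\Ad^*(U)\lambda$. For a Schwartz function $f$ on $U$ write
$\Theta_\lambda(f)=\tr\pi_\lambda(f)$, $(r_xf)(y)=f(yx)$, and
$\widehat{f_1}(\ell)=\int_\gu f(\exp X)e^{2\pi\sqrt{-1}\langle\ell,X\rangle}dX$.

\begin{proposition}[Puk\'anszky, Pedersen]\label{orbit}
Let $\gu=\gs+\gv$ be adapted. Then $P$ is $U$--invariant, and $\gt^*$ meets
each orbit in $\{P\ne0\}$ exactly once. Plancherel measure is concentrated on
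$\{\pi_\lambda\mid\lambda\in\gt^*\}$. For $\lambda\in\gt^*$ the orbit
$\cO(\lambda)$ is the graph of a polynomial map $\gv^*\to\gs^*$. If
$\nu_\lambda$ is the lift of Lebesgue measure from $\gv^*$ to that graph, then
for all vectors $u,v$ of $\pi_\lambda$ and all Schwartz functions $f$,
\begin{gather}
\int_\gv|\langle u,\pi_\lambda(\exp X)v\rangle|^2\,dX
 =\frac{\|u\|^2\|v\|^2}{|P(\lambda)|},\label{F1}\\
\Theta_\lambda(f)=|P(\lambda)|^{-1}\int_{\cO(\lambda)}\widehat{f_1}\,
 d\nu_\lambda,\label{F2}\\
f(x)=\int_{\gt^*}\Theta_\lambda(r_xf)\,|P(\lambda)|\,d\lambda.\label{F3}
\end{gather}
\end{proposition}

\begin{proof}
With $\{\ell\mid e(\ell)=e\}$ in place of $\{P\neq0\}$, formula (\ref{F1}) is
\cite[Theorem 2.2.7]{Pe} (see also \cite[Proposition 1.1]{BB}), and the rest is
due to Puk\'anszky \cite{Pu} (see \cite[\S\S3.1, 4.2, 4.3]{CG}). We check that
the two sets agree. If $e(\ell)=e$ then $\gv$ is a complement to $\gu^\ell$, so
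$P(\ell)\ne0$. Conversely, if $P(\ell)\ne0$, the rows indexed by $e$ are
independent. The first $j$ rows have rank at most the generic value
$|e\cap\{1,\dots,j\}|$, so they have exactly that rank, and $e(\ell)=e$.
\end{proof}

The map $(X,Y)\mapsto\exp X\exp Y$ from $\gv\times\gs$ to $U$ is unitriangular
in Jordan--H\"older coordinates. So when $S=\exp\gs$ is a subgroup, $\exp\gv$
is a cross section for $U/S$ and $dX$ is the invariant measure. As in
\cite{BB}, we read the $L^2(U/S)$ orthogonality relation of \cite{W1} as
(\ref{F1}). With our normalizations the constant $c$ of \cite{W1} does not
appear.

\begin{theorem}\label{main-classical}
Let $U$ be any pattern subgroup of $GL(n;\R)$, $GL(n;\C)$, $GL(n;\HH)$,
$O(p,q)$, $O(n;\C)$, $Sp(n;\R)$, $Sp(n;\C)$, $U(p,q)$, $Sp(p,q)$ or $SO^*(2n)$.
Then the decomposition $\gu=\gs+\gv$ of {\rm(\ref{sv})} is adapted, and
$S=\exp\gs$ is an abelian subgroup. The representations $\pi_\lambda$,
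$\lambda\in\gt^*$, are mutually inequivalent and carry the Plancherel measure.
They satisfy the orthogonality relation {\rm(\ref{F1})}, the character formula
{\rm(\ref{F2})} and the Plancherel formula {\rm(\ref{F3})}, with
\[
|P(\lambda)|=\prod_{p\in\Omega}
\bigl|{\det}_\R\,\lambda_{B_{p'},B_p}\bigr|^{1/2}.
\]
The real components of the $\xi_{ab}$ freely generate the field of
$U$--invariant rational functions on $\gu^*$.
\end{theorem}

\begin{proof}
The space $[\gu,\gg_{ab}]$ lies in the sum of the $\gg_{xb}$ with $x\prec a$
and the $\gg_{ay}$ with $y\prec b$. So bases of the $\gg_{ab}$, taken in our
order of the pairs, form a Jordan--H\"older basis. The differential at $\ell$
of an invariant function lies in $\gu^\ell$. Applied to the components of
$\xi_{ab}$, this shows that for generic $\ell$ each $\gg_{ab}\subset\gs$ lies
in the sum of $\gu^\ell$ and the preceding $\gg_{xy}$. Hence every generic jump
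index belongs to a basis vector of $\gv$. By Proposition \ref{product} the
generic rank of $b_\ell$ is at least $\dim\gv$, so all these vectors occur.
Thus the decomposition is adapted. Now apply Lemma \ref{abelian} and
Propositions \ref{product} and \ref{orbit}.

Finally, $\ell\mapsto((\xi_{ab}),\ell|_\gv)$ is a triangular, hence birational,
change of coordinates. A generic orbit projects onto $\gv^*$, so in the new
coordinates an invariant rational function does not depend on $\ell|_\gv$.
\end{proof}

The index $\dim\gs$ can be described without the total order. Let $I$ be a set
of vertices of odd cardinality, and let $T$ be a connected component of the
graph induced by $\sim$ on $\{q\mid D(q)=I\}$. Call $T$ an \emph{odd cluster}
if, for each $t\in T$, we have $I\subset D(t')$, and $I\subset D(x)$ for every
neighbor $x\notin I$ of $t$.

\begin{corollary}\label{index}
In the orthogonal case, the index of $\gu$ over $\F$ is
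\[
\dim_\F\gu-\sum_{p\in\Omega}k_p+2\,\#\{\text{odd clusters}\}
-\#\{p\mid D(p)=D(p'),\ d(p)\text{ odd}\}.
\]
In the other cases its real index is $\dim_\R\gu-(\dim_\R\F)\sum_pk_p$.
\end{corollary}

\begin{proof}
We have $\sum|B_p|=\sum k_p-\#\{p\mid p\text{ or }p'\text{ is critical}\}$. By
the proof of Lemma \ref{cluster}, a critical vertex is the first element of an
odd cluster. Conversely let $p$ be the first element of an odd cluster $T$. If
$D(p')\ne I$, then $p$ is early. Its first neighbor $x$ outside $I$ has
$D(x)\subset I$, so $x\in T$ and $x\geqq p$. Hence $p$ is critical, and $T$
accounts for the two vertices $p,p'$. The remaining odd clusters are the sets
$\{p\}$ with $D(p)=D(p')$ of odd cardinality. For these $p$ or $p'$ is
critical, and each accounts for the one vertex $p$.
\end{proof}

The last statement of the corollary contains the nilpotent index formulae of
\cite{CMR1} and \cite{C}.

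\section{General Theory for Normal Subgroups}\label{general}

Call a nilpotent Lie algebra \emph{square integrable} if its simply connected
group has representations that are square integrable modulo the center. By
\cite{MW} this holds if and only if the radical of $b_\ell$ is the center for
some, hence for generic, $\ell$. The orbit of such an $\ell$ consists of all
functionals that agree with $\ell$ on the center.

Let $\gu$ be an ideal in a nilpotent Lie algebra $\gn$. We assume a vector
space direct sum decomposition $\gn=\gm_1+\dots+\gm_m$ such that
\begin{equation}\label{setup}
\begin{aligned}
&\text{(a) each $\gm_r$ is a square integrable subalgebra, with center $\gz_r$
 and a complement $\gw_r$;}\\
&\text{(b) each $\gn_r=\gm_1+\dots+\gm_r$ is an ideal of $\gn$;}\\
&\text{(c) $[\gm_r,\gm_s]\subset\gw:=\gw_1+\dots+\gw_m$ for $r\ne s$;}\\
&\text{(d) $\gu$ is the sum of the $\gl_r=\gu\cap\gm_r$, and each $\gl_r$ is
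 square integrable.}
\end{aligned}
\end{equation}
Conditions (a)--(c) follow from \cite[(5.1)]{W1}, and (d) is automatic when
$\gu=\gn$. Let $\gs_r$ be the center of $\gl_r$ and $\gv_r$ any complement to
it in $\gl_r$. Put $\gs=\sum\gs_r$, $\gv=\sum\gv_r$, $\gz=\sum\gz_r$ and
$\gz^*=\gw^\perp$.

\begin{lemma}\label{radical}
For generic $\mu=\sum\mu_r\in\gz^*$, the radical of $b_\mu$ on $\gu$ is $\gs$.
The union of the $N$--orbits of such $\mu$ has nonempty interior in $\gn^*$.
\end{lemma}

\begin{proof}
Consider the functionals on $\gm_r$ whose form has radical $\gz_r$ on $\gm_r$
and radical $\gs_r$ on $\gl_r$. By (a) and (d) they form a nonempty Zariski
open set. It is $M_r$--invariant because $\gl_r$ is an ideal of $\gm_r$. So it
meets $\gz_r^*$, by the description of the orbits recalled above. By (c), the
$\gm_r$ are mutually orthogonal for $b_\mu$. Hence, for generic $\mu\in\gz^*$,
the radical of $b_\mu$ is $\gs$ on $\gu$ and $\gz$ on $\gn$. The tangent space
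to $\Ad^*(N)\mu$ at $\mu$ is then $\gz^\perp$, a complement to $\gz^*$. So the
action map $N\times\gz^*\to\gn^*$ is a submersion at $(1,\mu)$.
\end{proof}

\begin{theorem}\label{main-general}
Assume {\rm(\ref{setup})}. Then $\gu=\gs+\gv$ is adapted and $\gs$ is an
abelian subalgebra. So all conclusions of Proposition {\rm\ref{orbit}},
including {\rm(\ref{F1})--(\ref{F3})}, hold for $U$. Moreover
$\ell\mapsto P(\ell|_\gu)$ is the unique $N$--invariant polynomial on $\gn^*$
whose restriction to $\gz^*$ is $\prod_r\Pf(b_{\mu_r}|_{\gv_r})$.
\end{theorem}

\begin{proof}
The subspaces
\[
\gu\cap\gn_{r-1}\ \subset\ (\gu\cap\gn_{r-1})+\gs_r\ \subset\ \gu\cap\gn_r
\]
are ideals of $\gn$, since the middle one is the preimage of the center of the
quotient of the outer two. Refine this chain to a complete flag in $\gu$ of
ideals of $\gn$. That flag has a basis $\{Z_j\}$ made up of bases of the
$\gs_r$ and the $\gv_r$. Let $e_0$ index the basis vectors in $\gv$.

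For $\mu$ as in Lemma \ref{radical} we have $e(\mu|_\gu)=e_0$. As $N$ acts on
$\gu$ by automorphisms that preserve the flag, it preserves jump sets. So the
jump set is $e_0$ on a nonempty open subset of $\gu^*$, and hence generically.
Thus the decomposition is adapted. Also $\gs$ is the stabilizer of a functional
whose orbit has maximal dimension, and such a stabilizer is abelian by the
theorem of Duflo and Vergne \cite{DV}.

Let $\ell\in\gu^*$ be generic and $n\in N$. Then $\Ad(n)$ induces a symplectic
isomorphism $\gu/\gu^\ell\to\gu/\gu^{n\cdot\ell}$. In each quotient the $Z_k$
with $k\in e_0$ and $k\leqq j$ give a basis of the image of $\gu_j$. In these
bases the isomorphism is unitriangular, so $P(n\cdot\ell)=P(\ell)$. The value
of $P$ on $\gz^*$ follows from the orthogonality of the $\gv_r$. Uniqueness
follows from Lemma \ref{radical}.
\end{proof}

The case $U=N$ is \cite[Theorem 5.3]{W1}, with the orbits described as in
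Proposition \ref{orbit}.

\section{Ideals in Iwasawa Decompositions}\label{iwasawa}

Let $G=KAN$ be any real reductive group and $\theta$ its Cartan involution.
Give $\gg$ the inner product $\langle x,y\rangle=-B(x,\theta y)$, where $B$
extends the Killing form. We use it to measure roots and functionals as well.

Let $\beta_1,\dots,\beta_m$ be Kostant's cascade of restricted roots: each
$\beta_r$ is maximal among the positive roots orthogonal to its predecessors.
Let $\Delta_r^+$ consist of the positive roots $\alpha\ne\beta_r$ that are
orthogonal to $\beta_1,\dots,\beta_{r-1}$ and have
$\langle\alpha,\beta_r\rangle>0$. Put $\gz_r=\gg_{\beta_r}$,
$\gw_r=\sum_{\Delta_r^+}\gg_\alpha$ and $\gm_r=\gz_r+\gw_r$. We use the
following facts from \cite[\S6]{W1}. The algebra $\gn$ is the direct sum of the
$\gm_r$. If $\alpha\in\Delta^+_r$ then $\beta_r-\alpha\in\Delta_r^+$ and
$2\langle\alpha,\beta_r\rangle=|\beta_r|^2$. Finally,
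\begin{equation}\label{brackets}
[\gm_r,\gm_r]\subset\gz_r,\qquad [\gm_r,\gz_r]=0,\qquad
[\gm_r,\gm_s]\subset\gw_s\ \text{ for } r>s.
\end{equation}

Now let $\gu=\sum_{\alpha\in R}\gg_\alpha$ be an ideal of $\gn$. Define
\begin{equation}\label{sv2}
\gv_r=\sum_{\alpha\in\Delta_r^+\cap R,\ \beta_r-\alpha\in R}\gg_\alpha,
\qquad d_r=\tfrac12\dim\gv_r,\qquad \gv=\sum_r\gv_r,
\end{equation}
and let $\gs$ be the sum of the other root spaces in $\gu$. For parabolic
nilradicals this is the decomposition used in \cite{W2}; compare \cite{J} and
\cite{Pa}. The next computation is familiar from the theory of groups of
Heisenberg type.

\begin{lemma}\label{htype}
If $\mu_r\in\gz_r^*$, then in an orthonormal basis
$|\Pf(b_{\mu_r}|_{\gv_r})|=(|\beta_r|\,|\mu_r|/\sqrt2)^{d_r}$.
\end{lemma}

\begin{proof}
Write $\mu_r=\langle z,\cdot\rangle$ with $z\in\gg_{\beta_r}$. Then
$b_{\mu_r}(x,y)=\langle[z,\theta x],y\rangle$, and $x\mapsto[z,\theta x]$ sends
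$\gg_\alpha$ to $\gg_{\beta_r-\alpha}$, so it preserves $\gv_r$. Let
$x\in\gg_\alpha$ with $\alpha\in\Delta^+_r$. We have $[z,x]=0$, and
$[z,\theta z]=-|z|^2H$ where $H\in\ga$ is dual to $\beta_r$. Therefore
\[
|[z,\theta x]|^2=|[\theta z,x]|^2=-\langle x,[[z,\theta z],x]\rangle
=|z|^2\langle\alpha,\beta_r\rangle|x|^2=\tfrac12|\beta_r|^2|z|^2|x|^2 .
\]
So the matrix of $b_{\mu_r}$ on $\gv_r$ is $|\beta_r||z|/\sqrt2$ times an
orthogonal matrix.
\end{proof}

A generic $\ell\in\gn^*$ can be moved into $\gz^*$ by solving linear equations.
Start with $\ell_1=\ell$. Given $\ell_r$, put $\mu_r(\ell)=\ell_r|_{\gz_r}$,
let $x_r\in\gw_r$ be the solution of
\begin{equation}\label{recursion}
\ell_r(y)+\mu_r(\ell)([x_r,y])=0\ \text{ for all }y\in\gw_r,
\qquad\text{and put }\ \ell_{r+1}=\ell_r\circ e^{\ad x_r}.
\end{equation}
By Lemma \ref{htype}, applied to $\gu=\gn$, there is a unique solution when
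$\mu_r(\ell)\ne0$. The recursion does not move points of $\gz^*$, so these
conditions hold generically, and the $\mu_r$ are rational maps. By
(\ref{brackets}), $\ell_{r+1}$ vanishes on $\gw_1+\dots+\gw_r$ and agrees with
$\ell_r$ on $\gz_1+\dots+\gz_r$. Thus $\ell_{m+1}=\sum\mu_r(\ell)$ lies in the
$N$--orbit of $\ell$.

\begin{theorem}\label{main-ideal}
Let $G=KAN$ be a real reductive Lie group, and let $U$ be any pattern subgroup
that is normal in $N$. Then the decomposition $\gu=\gs+\gv$ of
{\rm(\ref{sv2})} is adapted, and $S=\exp\gs$ is an abelian subgroup. All
conclusions of Proposition {\rm\ref{orbit}}, including
{\rm(\ref{F1})--(\ref{F3})}, hold for $U$. The density is determined by
\[
|P(\ell|_\gu)|=\prod_{r=1}^m\bigl(|\beta_r|\,|\mu_r(\ell)|/\sqrt2\bigr)^{d_r}
\qquad\text{for generic }\ell\in\gn^*.
\]
\end{theorem}

\begin{proof}
By (\ref{brackets}), two root spaces in $\gm_r$ commute unless their roots sum
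to $\beta_r$. So $\gs\cap\gm_r$ is central in $\gl_r=\gu\cap\gm_r$. By Lemma
\ref{htype} it is the whole center, and $\gl_r$ is square integrable. This
gives (\ref{setup})(d), and with $\gu=\gn$ it gives (\ref{setup})(a).
Conditions (b) and (c) follow from (\ref{brackets}). Now apply Theorem
\ref{main-general}, and evaluate the $N$--invariant polynomial $P$ by means of
(\ref{recursion}) and Lemma \ref{htype}.
\end{proof}

\section{Appendix: Three Examples}\label{examples}

In the first two examples $e_{ij}$ is a matrix unit and
$\ell_{ij}=\langle\ell,e_{ij}\rangle$.
\medskip

First let $U$ be the full unitriangular group in $GL(n;\R)$. Then $\gs$ is the
antidiagonal part of $\gu$, and (\ref{density}) is the absolute value of the
product, over $1\leqq p\leqq n$, of the upper right corner minors of size
$\min\{p-1,n-p\}$. On $\gs^*$ this is $\prod_r|\lambda_r|^{n-2r}$, in agreement
with \cite[Theorem 4.7]{W1}. For $n=4$ the orbit of $\lambda$ is given by
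$\ell_{14}=\lambda_1$ and $\ell_{23}=\lambda_2+\ell_{13}\ell_{24}/\lambda_1$.
It is not an affine subspace.
\medskip

Next let $U\subset GL(6;\R)$ be the $11$--dimensional pattern subgroup of the
partial order generated by $1\prec2\prec3\prec5$ and $2\prec4\prec6$. Theorem
\ref{main-classical} gives
\[
\gs=\Span\{e_{15},e_{16},e_{23},e_{24},e_{25}\},\qquad
|P(\lambda)|=|\lambda_{15}|\,\lambda_{16}^2 .
\]
The decompositions of \cite{W1} and \cite{W2} all satisfy (\ref{setup})(a),(b)
together with $[\gm_r,\gz_s]=0$ for $r\geqq s$.

\begin{proposition}
This algebra $\gu$ has no such decomposition. Thus $U$ is not stepwise square
integrable in the sense of {\rm\cite{W1}} or {\rm\cite{W2}}.
\end{proposition}

\begin{proof}
Suppose it has one. Not all layers are abelian, since $\gu$ is not. Let $\gm_r$
be the first nonabelian layer and $\gi=\gm_1+\dots+\gm_r$. Then
$\gm_1,\dots,\gm_{r-1}$ and $\gz_r$ lie in the center
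$\gz=\Span\{e_{15},e_{16}\}$ of $\gu$. So $\gi$ is a noncentral ideal, and some
$b_\ell$ is nondegenerate on $\gi/(\gi\cap\gz)$.

The second center of $\gu$ is
$\gy=\gz+\Span\{e_{13},e_{14},e_{25},e_{26}\}$. Since $\gu$ is nilpotent,
$k=\dim(\gi\cap\gy)/(\gi\cap\gz)$ is positive. The action of $x\in\gu$ on $\gy$
depends only on $x_{12},x_{35},x_{46}$. Let $\rho$ be the rank of these three
linear forms on $\gi$. Nondegeneracy gives $1\leqq k\leqq\rho$. For $x\in\gi$,
the space $\gi\cap\gy$ contains
\[
[x,e_{23}]=x_{12}e_{13}-x_{35}e_{25}\quad\text{and}\quad
[x,e_{24}]=x_{12}e_{14}-x_{46}e_{26}.
\]
So $k$ is at least the sum of the ranks on $\gi$ of $\{x_{12},x_{35}\}$ and
$\{x_{12},x_{46}\}$. If $x_{12}$ is not identically zero on $\gi$, that sum is
at least $\rho+1$, a contradiction. If $x_{12}$ vanishes on $\gi$, then, as
$\rho\geqq 1$, the ideal $\gi$ contains $e_{25}$ or $e_{26}$. That element
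commutes with $\gi$ and is not in $\gz$, which contradicts nondegeneracy.
\end{proof}

Finally take a connected graph on $\{2,\dots,n\}$, $n\geqq3$. In $O(n,n)$ let
$R$ consist of all $\eps_1\pm\eps_a$ with $2\leqq a\leqq n$, and of the
$\eps_a+\eps_b$ for which $\{a,b\}$ is an edge. Then $\{2,\dots,n\}$ is an odd
cluster with $I=\{1\}$. Its first vertex $p$ is critical, the edges
$\{a,h(a)\}$ form a spanning tree, and
\[
|P(\lambda)|={\prod}_{a\in\{2,\dots,n\},\,a\ne p}\,|\lambda_{1,h(a)}|.
\]
The generic orbits have dimension $2(n-2)$, whereas $\sum_q k_q=2(n-1)$. Case 2
of Proposition \ref{invariants} gives the invariant
$\sum_a\ell_{1a}\ell_{1a'}$, and Case 4 gives one invariant for each edge
outside the tree.

\end{document}
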